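\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\title{Exact rainbow decompositions in locally bounded colourings of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, K\"uhn, Kupavskii and Osthus found approximate decompositions of edge-coloured graphs into rainbow Hamilton cycles and rainbow $F$-factors. They asked for results on general regular spanning graphs, and for exact results. We obtain both at once. Fix $r$, let $t=(n-1)/r$, and let $H_1,\dots,H_t$ be arbitrary $r$-regular graphs on $n$ vertices. For large $n$, our main theorem gives:
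\begin{itemize}
\item[(i)] a decomposition of any properly coloured $K_n$ into rainbow copies of $H_1,\dots,H_t$, if no colour is used more than $t-n^{1-c}$ times;
\item[(ii)] the same conclusion if each colour is used at most $(1-o(1))t$ times in total and at most $n/\log^{O(1)}n$ times at each vertex, provided that the $H_i$ are triangle-free or that monochromatic codegrees are small;
\item[(iii)] analogous decompositions into rainbow $F$-factors for every fixed graph $F$, under the necessary divisibility conditions.
\end{itemize}
The bound on the colour classes is asymptotically optimal, and the proviso in (ii) cannot be omitted.
\end{abstract}
\maketitle

\section{Introduction and our results}

\subsection{Rainbow subgraphs and orthogonal decompositions}
A subgraph of an edge-coloured graph is \emph{rainbow} if no two of its edges have the same colour. A \emph{decomposition} of a graph is a partition of its edge set into subgraphs. Several classical designs are decompositions into rainbow spanning subgraphs. An orthogonal mate of a Latin square is a decomposition of a properly coloured $K_{n,n}$ into rainbow perfect matchings, and Room squares are the corresponding objects for $K_n$. In design theory the colouring and the decomposition are usually built together. Here the colouring is given in advance.

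A colouring is \emph{$k$-bounded} if every colour class has at most $k$ edges, and \emph{locally $\ell$-bounded} if every colour class has maximum degree at most $\ell$. Much is known about finding a single rainbow subgraph under such conditions. B\"ottcher, Kohayakawa and Procacci~\cite{BKP} found every $n$-vertex graph $H$ of maximum degree $\Delta$ in every $n/(51\Delta^2)$-bounded colouring of $K_n$. For bounded $\Delta$ and locally $O(1)$-bounded colourings, Ehard, Glock and Joos~\cite{EGJ2} relaxed this to the asymptotically optimal bound $(1-o(1))\binom n2/e(H)$. Recently Bowtell, Montgomery, M\"uyesser and Pokrovskiy~\cite{BMMP} proved Andersen's conjecture on rainbow paths for large $n$.

\subsection{Approximate decompositions into rainbow structures}
Kim, K\"uhn, Kupavskii and Osthus~\cite{KKKO} showed that if a colouring of $K_n$ is $(1-o(1))n/2$-bounded and locally $o(n/\log^4n)$-bounded, then almost all edges can be covered by edge-disjoint rainbow Hamilton cycles. They proved a similar theorem for \emph{$F$-factors}, that is, spanning unions of vertex-disjoint copies of a fixed graph $F$. Montgomery, Pokrovskiy and Sudakov~\cite{MPS} independently obtained related results for proper colourings. Chakraborti, Christoph, Hunter, Montgomery and Petrov~\cite{CCHMP} removed the local condition for almost-full transversals in arrays.

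Two problems are singled out in~\cite{KKKO}: to handle general regular spanning graphs of bounded degree, and to obtain exact decompositions. Exact rainbow decompositions have been found for transversals of $o(n)$-bounded arrays whose order is a power of two~\cite{AST}, for transversals of almost all Latin squares~\cite{BM}, and for spanning trees of a particular shape in $1$-factorizations~\cite{GKMO}. Each of these proofs depends on the structure of the graphs being packed.

\subsection{Exact decompositions of complete graphs}
We solve both problems for complete and nearly complete host graphs. We begin with three consequences of our main result, Theorem~\ref{main}.

\begin{corollary}\label{cor1}
For every $r\ge1$ there are $c>0$ and $n_0$ with the following property. Let $n\ge n_0$, let $t=(n-1)/r$ be an integer, and let $H_1,\dots,H_t$ be $r$-regular graphs on $n$ vertices. Then every $(t-n^{1-c})$-bounded proper colouring of $K_n$ admits a decomposition into rainbow copies of $H_1,\dots,H_t$.
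\end{corollary}

A decomposition into $t$ rainbow graphs forces the colouring to be $t$-bounded. This condition is not sufficient in general: the construction in~\cite[Section~5.1]{KKKO}, adapted from~\cite{PS}, gives $(n-1)/2$-bounded, locally $n^{2/3}$-bounded colourings with no rainbow Hamilton cycle.

For $r=1$, Corollary~\ref{cor1} shows that every $1$-factorization of a large complete graph has an orthogonal mate, and hence comes from a Room square. If all edges have different colours, it reduces to the case of equal degrees in a conjecture of Glock, Joos, Kim, K\"uhn and Osthus~\cite{GJKKO}. For $r=2$ that is the generalised Oberwolfach problem~\cite{GJKKO,KS}. Our proof does not use any exact uncoloured decomposition theorem.

For improper colourings there is an obstruction which approximate results do not see. Fix vertices $v,w$, give $vu$ and $wu$ the colour $u$ for every other vertex $u$, and use a new colour on each remaining edge. This colouring is $2$-bounded, but $vw$ lies in no rainbow triangle. So there is no decomposition into rainbow triangle-factors. Define the \emph{monochromatic codegree} of $v$ and $w$ to be the number of vertices $u$ such that $vu$ and $wu$ are edges of the same colour. It is enough to bound this quantity, and no bound is needed if there are no triangles to pack.

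There are also divisibility conditions. Let $H_1,\dots,H_t$ be $n$-vertex graphs with the same degree sequence. Let $h$ be their number of edges, $a$ their minimum degree, and $g$ the greatest common divisor of the differences between their degrees. An $n$-vertex graph $G$ is \emph{divisible} if
\[
e(G)=th\qquad\text{and}\qquad d_G(v)\equiv ta \pmod g\quad\text{for all }v\in V(G).
\]
For regular graphs $g=0$, and the congruence means equality. Both conditions are necessary for a decomposition of $G$ into copies of $H_1,\dots,H_t$.

\begin{corollary}\label{cor2}
For every $\Delta$ there is $C$ such that the following holds for each $\eps>0$ and all large $n$. Let $H_1,\dots,H_t$ be $n$-vertex graphs which are either all $r$-regular, where $1\le r\le\Delta$, or all $F$-factors, where $F$ has at most $\Delta$ vertices. Suppose that $K_n$ is divisible and has a $(1-\eps)t$-bounded, locally $n/\log^Cn$-bounded colouring. If the $H_i$ are triangle-free, or if all monochromatic codegrees are at most $n/\log^Cn$, then $K_n$ has a decomposition into rainbow copies of $H_1,\dots,H_t$.
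\end{corollary}

For $F$-factors this is a rainbow version of the existence of resolvable graph designs~\cite{DL}.

Call an $n$-vertex graph \emph{$\Delta$-tame} if it has an edge, its maximum degree is at most $\Delta$, and each degree that occurs in it occurs at least $n/\Delta$ times. The graphs in Corollary~\ref{cor2} are $\Delta$-tame. For approximate decompositions we need no assumption on triangles or codegrees.

\begin{corollary}\label{cor3}
For every $\Delta$ there is $C$ such that the following holds for each $\eps>0$ and all large $n$. Let $H_1,\dots,H_t$ be $\Delta$-tame $n$-vertex graphs with the same degree sequence and $h$ edges, where $t\le(1-\eps)\binom n2/h$. Then every $(1-\eps)\binom n2/h$-bounded, locally $n/\log^Cn$-bounded colouring of $K_n$ contains edge-disjoint rainbow copies of $H_1,\dots,H_t$.
\end{corollary}

\subsection{Rainbow decompositions of nearly complete graphs}
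In our main theorem $\eps$ may depend on $n$.

\begin{theorem}\label{main}
For every $\Delta$ there is $C$ such that the following holds for all $n\ge C$ and $0<\eps\le1/C$, with $\theta:=(\eps/\log n)^C$. Let $H_1,\dots,H_t$ be $\Delta$-tame $n$-vertex graphs with the same degree sequence. Let $G$ be a divisible $n$-vertex graph of minimum degree at least $(1-\eps^2)n$, and let $\phi$ be a $(1-\eps)t$-bounded, locally $\theta^2n$-bounded colouring of $G$. Suppose that all $H_i$ are triangle-free, or that any two adjacent vertices of $G$ have monochromatic codegree at most $\theta n$. Then $G$ has a decomposition into rainbow copies of $H_1,\dots,H_t$.
\end{theorem}

The $H_i$ may be expanders or unions of cliques, so our absorber can assume nothing about their structure. It only ever moves single vertices whose neighbours stay fixed. A second difficulty is that the approximate decomposition must leave an error much smaller than the absorber, while each $H_i$ may have to use almost every colour.

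Several ideas come from earlier work. Setting aside a random reserve graph together with one absorber for all its admissible subgraphs is the refined absorption strategy of Delcourt and Postle~\cite{DP}, and the wires in Section~\ref{sec:abs} play the part of their fake edges. Embedding in boundedly many rounds by hypergraph matchings follows~\cite{EGJ2,EJ}. Correcting a fractional solution beforehand is in the spirit of regularity boosting~\cite{GKLO}. Our use of expanders resembles the absorbing templates of Montgomery~\cite{Mon}, and the last vertices are inserted by a switching that goes back to Sauer and Spencer~\cite{SS}.

Section~\ref{sec:pre} collects notation and tools. In Section~\ref{sec:app} we extend a sparse partial packing to an approximate rainbow decomposition. Section~\ref{sec:abs} describes the absorber. We prove Theorem~\ref{main} and its corollaries in Section~\ref{sec:main}, and list some open problems in Section~\ref{sec:con}.

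\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Until the end of the proof of Theorem~\ref{main} we work under its hypotheses. Put $V:=V(G)$. We call the $H_i$ \emph{guests}, keep the notation $h,a,g$, and write $b$ for their maximum degree. Let $d_c(v)$ be the number of edges of colour $c$ at $v$. Put
\[
\sigma:=\eps^{3/2},\qquad \rho:=\eps^4,\qquad \eta:=\rho^{5\Delta},\qquad \zeta:=\eta^3,\qquad \lambda:=\zeta^5,\qquad \delta:=\lambda^2 .
\]
Implicit constants depend only on $\Delta$, and $C$ is large compared with all of them. The letter $B$ denotes a quantity of the form $\eps^{-O(1)}$, which may change from line to line. Thus $B\log^2n\le\theta^{-\gamma}$ for every $B$ and every constant $\gamma=\gamma(\Delta)>0$ that occur. Note that $t=\Theta(n)$, that each colour has $O(n)$ edges, and that $\theta^2n\ge1$. We ignore rounding where it is irrelevant.

A pair of vertices is \emph{bad} if its monochromatic codegree exceeds $\theta n$. At most $\theta^2n^2$ monochromatic paths of length two start at a given vertex. So, as observed in~\cite{KKKO}, each vertex lies in at most $\theta n$ bad pairs.

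A \emph{resource} is an edge of $G$, a \emph{vertex resource} $(i,v)$ with $i\in[t]$ and $v\in V$, or a \emph{colour resource} $(i,c)$ with $c$ a colour. A multiset $\cX$ of vertex resources is \emph{$\tau$-sparse} if each $i$ and each $v$ occurs in at most $\tau n$ of its members, and
\[
\sum_{v:(i,v)\in\cX}d_c(v)\le\tau n\quad\text{for all }i,c.
\]
A multiset $\cY$ of colour resources is \emph{$\tau$-sparse} if each colour occurs in at most $\tau n$ of its members, and
\[
\sum_{c:(i,c)\in\cY}d_c(v)\le\tau n\quad\text{for all }i,v.
\]
A non-negative function on resources is \emph{light} if its values are $O(\theta^2n)$ and sum to $O(n)$. Each condition above bounds the total weight of $\cX$ or $\cY$ under a light function.

\subsection{Probabilistic tools}
We write \emph{whp} for probability $1-\exp(-\Omega(\log^2n))$. We take union bounds over $n^{O(1)}$ such events without comment.

\begin{lemma}[McDiarmid~\cite{McD}]\label{mcd}
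Let $T$ be a function of independent random variables, and suppose that changing the $j$-th variable changes $T$ by at most $c_j$. Then whp $|T-\mathbb ET|\le(\max_jc_j\cdot\sum_jc_j)^{1/2}\log n$.
\end{lemma}

We call $c_j$ the \emph{influence} of the $j$-th variable.

\begin{lemma}\label{mart}
Let $X_1,X_2,\dots$ take values in $[0,M]$, and let $m_s$ be the expectation of $X_s$ given the past. Then whp, for all $k$,
\[
\tfrac12\sum_{s\le k}m_s-M\log^2n\le\sum_{s\le k}X_s\le2\sum_{s\le k}m_s+M\log^2n.
\]
\end{lemma}
\begin{proof}
By convexity, $\exp(\sum_{s\le k}(X_s-2m_s)/M)$ and $\exp(\sum_{s\le k}(m_s/2-X_s)/M)$ are supermartingales. Apply the maximal inequality.
\end{proof}

Suppose that a random process takes $O(1)$ objects in each step. The \emph{intensity} of an object is the sum, over the steps so far, of the conditional probability that it is taken. Given $n^{O(1)}$ light functions, Lemma~\ref{mart} shows that whp the following holds at all times and for all $\tau\ge\theta$.
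\begin{equation}\label{intensity}
\begin{minipage}{0.85\textwidth}\em
If all vertex resources have intensity $O(\tau)$, then those taken have weight $O(\tau n)$ under each given function. In particular, they are $O(\tau)$-sparse. The same holds for colour resources.
\end{minipage}
\end{equation}

\subsection{Matchings in hypergraphs}
For a function $\omega\ge0$ on the edges of a hypergraph, let $\|\omega\|$ be its maximum and $\omega(E)$ its sum over a set $E$.

\begin{theorem}[Ehard, Glock and Joos {\cite[Theorem~1.2]{EGJ1}}]\label{egj}
Let $\alpha\in(0,1)$, $r\ge2$ and $\beta:=\alpha/(50r^2)$, and let $D$ be sufficiently large. Let $\cH$ be an $r$-uniform hypergraph with degrees at most $D$, codegrees at most $D^{1-\alpha}$ and at most $\exp(D^{\beta^2})$ edges. Let $\cW$ be a set of at most $\exp(D^{\beta^2})$ non-negative functions on $E(\cH)$. Then $\cH$ has a matching $\cM$ such that $\omega(\cM)=(1\pm D^{-\beta})\omega(E(\cH))/D$ for all $\omega\in\cW$ with $\omega(E(\cH))\ge\|\omega\|D^{1+\alpha}$.
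\end{theorem}

We use it in the following fractional form, where $\omega(\mathbf x):=\sum_e\omega(e)\mathbf x(e)$.

\begin{lemma}\label{round}
For every $k$ there is $\gamma>0$ such that the following holds for large $n$ and $L\ge(\log n)^{1/\gamma}$. Let $\cH$ have at most $n^k$ edges, each of size at most $k$. Let $\mathbf x:E(\cH)\to[0,L^{-2}]$ have sum at most $1$ at each vertex and at most $1/L$ at each pair of vertices. Then for any $n^k$ non-negative functions $\omega$ on $E(\cH)$ there is a matching $\cM$ such that each of them satisfies
\[
\omega(\cM)=(1\pm L^{-\gamma})\omega(\mathbf x)\pm L\|\omega\|.
\]
\end{lemma}
\begin{proof}
Keep each edge $e$ independently with probability $L^2\mathbf x(e)$. By Bernstein's inequality there is an outcome with degrees at most $D:=L^2+L^{3/2}$ and codegrees at most $2L$, in which each $\omega$ has total $(1\pm L^{-1/4})L^2\omega(\mathbf x)\pm L\|\omega\|$. Pad each edge with its own new vertices to size $k+1$. Add $\lceil D^{4/3}\rceil$ isolated edges, and extend each $\omega$ by the value $\|\omega\|$ on them. Apply Theorem~\ref{egj} with $\alpha=1/3$ to the extended functions and to the indicator function of the isolated edges. These edges contribute $O(D^{1/3})\|\omega\|$ to both sides of each estimate, and $D^{1/3}=o(L)$.
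\end{proof}

\section{Approximate decompositions into near-spanning structures}\label{sec:app}

A \emph{socket} is the closed neighbourhood of a guest vertex. That vertex is its \emph{centre}, the other vertices are its \emph{leaves} (they may be adjacent), and their number is its \emph{degree}. A \emph{frame} consists of the following data for each $i$: a union $Z_i$ of sockets of $H_i$ whose centres have pairwise distance at least $6$, an embedding $\psi_i$ of $H_i[Z_i]$ in $G$, and a set $\Phi_i$ of colours. Two vertices of $Z_i$ at distance at most $3$ lie in the same socket. We identify embedded sockets with their images. A \emph{leaf path} of a socket is a path of length two in $G$ between two of its leaves. We require the embeddings to be edge-disjoint and to satisfy the following conditions.
\begin{itemize}
\item[(F1)] The sets $\{(i,v):v\in\psi_i(Z_i)\}$ and $\{(i,c):c\in\Phi_i\}$ are $\sigma$-sparse.
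\item[(F2)] Each pair of vertices lies in at most two sockets, and each bad pair lies in none.
\item[(F3)] For all $i$, all colours $c,c'$ and all $u,v\in V$, there are at most $\theta n$ objects of each of the following kinds: leaf paths in guest $i$ with colours $c,c'$; monochromatic leaf paths in guest $i$ with middle vertex $v$; monochromatic leaf paths with middle vertex $v$ whose socket has a leaf at $u$.
\end{itemize}
Let $G_0$ consist of the edges not used by the frame, and let $G_i$ consist of the edges of $G_0$ with colour outside $\Phi_i$. Put $V_i:=V\setminus\psi_i(Z_i)$. Guest vertices outside the $Z_i$ are \emph{free}. Given partial embeddings of the guests, $(i,v)$ is \emph{settled} if $v$ is the image of a vertex of $H_i$ all of whose neighbours are embedded.

\begin{lemma}\label{approx}
Fix a frame and a family $\cE$ of at most $n^4$ sets of $O(n)$ edges. Then the $\psi_i$ extend to edge-disjoint embeddings of induced subgraphs of the $H_i$ such that
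\begin{itemize}
\item[(i)] the new edges of $H_i$ lie in $G_i$ and have distinct colours;
\item[(ii)] no two vertices of $H_i$ with a common neighbour are mapped to a bad pair;
\item[(iii)] the unsettled vertex resources are $\lambda$-sparse, and each set in $\cE$ contains at most $\lambda n$ uncovered edges.
\end{itemize}
\end{lemma}

The error $\lambda$ is much smaller than the density $\sigma$ of the frame. We therefore begin by compensating for the frame exactly, at the level of expectations.

\subsection{A fractional decomposition}
For some $\xi=\Omega(1)$, choose in each guest disjoint sets $X_i'$ and $X_i''$ of $\xi n$ vertices, of degree $a$ and $b$ respectively. We require the vertices of $X_i:=X_i'\cup X_i''$ to have distance at least $3$ from each other and from $Z_i$. This can be done greedily. Partition the other free vertices into $\Delta^2+1$ \emph{levels}, so that vertices in the same level have distance at least $3$. Let $X_i$ be the last level, and regard $Z_i$ as preceding all levels. Let $N^-(y)$ be the set of neighbours of $y$ that precede it.

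Given images $W$ for $N^-(y)$, the \emph{candidates} for a free vertex $y$ of $H_i$ are the common $G_i$-neighbours of $W$ in $V_i$. By (F1) there are $(1-O(\sigma))n$ of them. A \emph{rule} specifies, for all $y$ and $W$, a probability distribution $\kappa_y(\cdot\mid W)$ on the candidates with all values $(1\pm O(\sigma))/n$. Sampling level by level gives a random extension of each $\psi_i$, which need not be injective. When $y$ is mapped to $v$, it \emph{claims} $(i,v)$, and also $vw$ and $(i,\phi(vw))$ for each $w\in W$. The \emph{load} of a resource is the expected number of times it is claimed.

\begin{lemma}\label{frac}
There is a rule for which each edge of $G_0$ and each $(i,v)$ with $v\in V_i$ has load exactly $1$, and each colour resource has load at most $1$.
\end{lemma}
\begin{proof}
Under any rule, $k\le\Delta+1$ given free vertices receive $k$ given images with probability at most $(1+O(\sigma))n^{-k}$. Also $G_i$ has minimum degree $(1-O(\sigma))n$. Hence a free vertex with no neighbour in $Z_i$ is mapped to a given $v\in V_i$ with probability $(1\pm O(\sigma))/n$. Likewise, two adjacent such vertices are mapped to a given ordered edge of $G_i[V_i]$ with probability $(1\pm O(\sigma))/n^2$.

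By (F1), only $O(\sigma n)$ vertices of $H_i$ lie in or next to $Z_i$, and each edge of $G_0$ lies in $G_i[V_i]$ for all but $O(\sigma n)$ guests. Moreover, guest edges with an end in some $Z_i$ contribute $O(\sigma)$ to each load. Since $2th=(1-O(\sigma))n^2$, the loads that should equal $1$ are $1\pm O(\sigma)$. The load of $(i,c)$ is at most
\[
(1+O(\sigma))\,2h(1-\eps)t/n^2+O(\sigma)\le1-\eps+O(\sigma)\le1.
\]

Start with the uniform rule. Let $\alpha_i(v)$ be $1$ minus the load of $(i,v)$ if $v\in V_i$, and $0$ otherwise. Let $\beta(v,w)$ be $1$ minus the load of $vw$ if $vw\in G_0$, and $0$ on the rest of $V^2$. Let $M=O(\sigma)$ be the largest absolute value of these errors, and put $m(v):=\sum_w\beta(v,w)$. Counting vertices and edges gives $\sum_v\alpha_i(v)=0$ and $\sum_vm(v)=0$. If $a=b$, counting edges at $v$ also gives $m(v)=a\sum_i\alpha_i(v)$. Put
\[
\alpha'':=\begin{cases}0&\text{if }a=b,\\ \big(m-a\sum_i\alpha_i\big)/(t(b-a))&\text{if }a<b,\end{cases}
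\qquad \alpha_i':=\alpha_i-\alpha'',
\]
\[
F(v,w):=\frac{n}{2t(a+b)}\Big(\beta(v,w)-\frac{m(v)+m(w)}n\Big).
\]
These functions are $O(M)$ and sum to zero in each variable over $V$. In both cases $\sum_i(a\alpha_i'+b\alpha'')=m$.

Let $x\in X_i$ have neighbours with images $W=(w_1,\dots,w_r)$. Let $\alpha^x$ be $\alpha_i'$ if $x\in X_i'$, and $\alpha''$ otherwise. Put $f(v):=\alpha^x(v)+\sum_lF(v,w_l)$. Since $f$ sums to zero over $V$, its mean $\bar f$ over the candidates is $O(\sigma M)$. Add $(f(v)-\bar f)/(\xi n)$ to $\kappa_x(v\mid W)$ for each candidate $v$.

This does not affect the distribution of $W$, which is within $O(\sigma)$ of uniform in total variation. Given $w_l=w\in V_i$, the same is true of the other coordinates. So each term $F(v,w_{l'})$ with $w_{l'}$ unconditioned averages to $O(\sigma M)$. It follows that the load of $(i,v)$ increases by $\alpha_i'(v)+\alpha''(v)+O(\sigma M)=\alpha_i(v)+O(\sigma M)$. The load of $vw\in G_0$ that comes from vertices of the $X_i$ mapped to $v$ increases by
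\[
\frac1n\sum_i\Big(a\big(\alpha_i'(v)+F(v,w)\big)+b\big(\alpha''(v)+F(v,w)\big)\Big)+O(\sigma M)
=\frac{m(v)}n+\frac{t(a+b)}nF(v,w)+O(\sigma M).
\]
Adding the symmetric term gives $\beta(v,w)+O(\sigma M)$. Thus the new errors are $O(\sigma M)\le M/2$, and each probability has changed by $O(M/n)$. Iterating, we converge to a rule with no error.
\end{proof}

\subsection{Local configurations}
Fix the rule from Lemma~\ref{frac}. The \emph{predecessors} of a free vertex are the vertices within distance $2$ that precede it. For a set $S$ of vertices of a guest, let $\langle S\rangle$ be the closure of the free vertices in $S$ under taking free predecessors. The \emph{windows} are the sets $\langle y\rangle$ for free $y$ and the sets $\langle N[x]\rangle$ for arbitrary $x$, each labelled by the vertex defining it. As there are $O(1)$ levels, windows have diameter $O(1)$, and each vertex lies in $O(1)$ of them.

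A \emph{configuration} is a window $A$ together with a map $\pi:A\to V$ which the rule produces with positive probability $\mu(\pi)$. We extend $\pi$ to $Z_i$ by $\psi_i$, and call $\mu(\pi)$ its \emph{mass}. Thus $\mu(\pi)=\prod_{y\in A}\kappa_y(\pi)=O(n^{-|A|})$, where $\kappa_y(\pi):=\kappa_y(\pi(y)\mid\pi(N^-(y)))$. A configuration is \emph{degenerate} if it claims some resource twice, or if some $y\in A$ and a predecessor sharing a neighbour with $y$ are mapped to a bad pair.

\begin{lemma}\label{local}
\begin{itemize}
\item[(i)] The configurations claiming a given resource have total mass $O(1)$.
\item[(ii)] Those claiming two given distinct resources have total mass $O(\theta)$.
\item[(iii)] The degenerate configurations claiming a given edge or vertex resource have total mass $O(\theta)$. So do the degenerate configurations on a given window.
\end{itemize}
\end{lemma}
\begin{proof}
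Each claim arises from a \emph{spot}: a free vertex $y$, or an edge from $y$ to $N^-(y)$. Up to constant factors, we may sum over the spots involved and compute as if free vertices had independent uniform images.

(i) In this model, the probabilities that the various spots claim a given resource sum to $O(1)$, by (F1) and since each colour has $O(n)$ edges. If the resource is an edge, the spots of a single guest contribute only $O(1/n)$.

(ii) Let the spots be $f$ and $f'$. Suppose that one of them has a free vertex that the other lacks. Given all other images, at most $\theta^2n$ images of that vertex produce the required claim, so we gain a factor $\theta^2$ over (i). If one resource is an edge and the other is not, only one guest contributes and the mass is $O(1/n)$.

In the remaining cases $f$ and $f'$ have the same single free vertex, and their other vertices are leaves of one socket. For resources $(i,v)$ and $(i,c)$ there are $O(\theta^2n)$ choices of spots. For two edges there are $O(1)$ choices, by (F2). Each choice has mass $O(1/n)$. For two colour resources the mass is $O(\theta)$, by the first part of (F3).

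(iii) Fix a spot $f$ claiming the given resource, together with the images of its free vertices. For the second statement take $f=\emptyset$. Call the vertices of $f\cup Z_i$ \emph{fixed}. A degeneracy is caused by two vertices whose images are equal or bad, or by two edges of the same colour. If it involves a vertex that is not fixed, then for some such vertex at most $\theta n$ images cause it, given the other images. The only exception is a path of length two whose ends are fixed and mapped to a bad pair. By (F2) these ends are not both in $Z_i$, so they cause a degeneracy themselves.

It remains to count degeneracies among fixed vertices. The hypothesis of Theorem~\ref{main} excludes a degeneracy within $f$. So one or two vertices of $Z_i\setminus f$ are involved, each within distance $2$ of a free vertex of $f$. In particular $f\ne\emptyset$.

Suppose that one vertex $y'$ is involved. Its image lies in a set of $O(\theta n)$ vertices determined by the resource. (If $y'$ is joined in the same colour to both ends of $f$, then $f$ lies in a triangle, so its image is not bad.) If $f$ avoids $Z_i$, this leaves $O(\theta n)$ choices of $f$ in each relevant guest. Otherwise $y'$ shares a socket with the end of $f$ in $Z_i$, and (F2) leaves $O(\theta n)$ choices in total, each of mass $O(1/n)$. Either way the total is $O(\theta)$.

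If two vertices are involved, they are leaves of one socket and are joined to $f$ in the same colour. If $f$ has two free vertices, there are $O(\theta^2n^2)$ possible pairs of images for the leaves, and each contributes $O(n^{-2})$ by (F2). If $f$ has one free vertex, the second or third part of (F3) leaves $O(\theta n)$ choices of mass $O(1/n)$.
\end{proof}

\subsection{Proof of Lemma~\ref{approx}}
Refine the levels into $K=O(1)$ \emph{rounds}, so that no window has two vertices in the same round. Let $\ell_j(z)$ be the part of the load of the resource $z$ due to round $j$. Independently assign each resource $z$ to at most one round, choosing round $j$ with probability
\[
p_j(z):=(1-\delta)\ell_j(z)+\delta/K.
\]
For $y$ in round $j$, put
\[
\tilde\kappa_y(\pi):=(1-2\delta)\kappa_y(\pi)\prod_{z\text{ claimed by }y}\frac{\mathbf 1[z\text{ is assigned to round }j]}{p_j(z)}.
\]
We make an exception and put $\tilde\kappa_y(\pi):=0$ if $y$ claims a resource twice, or if $y$ and a predecessor sharing a neighbour with it are mapped to a bad pair. Thus $\tilde\kappa_y\le B/n$, and it depends only on the images of $y$ and its predecessors.

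We embed the rounds in order. For round $j$, form a hypergraph with an edge $(i,y,v)$ for each vertex $y$ of $H_i$ in that round whose predecessors are all embedded, and each candidate $v$. This edge consists of $y$ and the resources it would claim, and has weight $\mathbf x(i,y,v):=\tilde\kappa_y$. We discard edges of weight zero, choose a matching, and embed accordingly. Any such choices satisfy (i) and (ii).

To choose the matchings, define for each configuration $\pi$ on a window $A$ the number $\mu_j(\pi)$. It is $0$ unless the embedding after round $j$ agrees with $\pi$ on all vertices of $A$ in rounds $1,\dots,j$. In that case it is the product of $\tilde\kappa_y(\pi)$ over the other $y\in A$. Then $\mu_0(\pi)\le B\mu(\pi)$. If $\pi$ is degenerate then $\mu_0(\pi)=0$, as no resource is assigned to two rounds. Otherwise $\mathbb E\mu_0(\pi)=(1-2\delta)^{|A|}\mu(\pi)$.

For a function $\chi\ge0$ on configurations, put $T_j(\chi):=\sum_\pi\chi(\pi)\mu_j(\pi)$. We follow three kinds of functions.
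\begin{itemize}
\item For a resource $z$ and a round $k$, let $\chi$ indicate the configurations on windows $\langle y\rangle$ such that $y$ is in round $k$ and claims $z$. Then $T_{k-1}(\chi)$ is the sum of $\mathbf x$ at $z$ in round $k$. It vanishes unless $z$ is assigned to round $k$. Given that it is, $\mathbb ET_0(\chi)\le(1-2\delta)\ell_k(z)/p_k(z)\le1-\delta$. By Lemma~\ref{local}, the other assignments have influences at most $B\theta$, with sum at most $B$. So whp $T_0(\chi)\le1-\delta/2$.
\item Define $\chi$ in the same way for a pair of resources. Then $T_{k-1}(\chi)$ is the sum of $\mathbf x$ at that pair, and $T_0(\chi)\le B\theta$ by Lemma~\ref{local}(ii).
\item Let $w$ be one of the light functions defining sparseness of vertex resources, and put $\chi(\pi):=w(i,\pi(x))$ on each window $\langle N[x]\rangle$. Alternatively, let $w$ indicate the edges of $G_0$ in a member of $\cE$, and on each window $\langle y\rangle$ let $\chi(\pi)$ be the weight of the edges claimed by $y$. Then $T_K(\chi)$ is the weight of the settled resources or covered edges. By Lemmas~\ref{frac} and~\ref{local}(iii), $\mathbb ET_0(\chi)=\sum_zw(z)-O(\delta n)$. The influences are at most $B\theta^2n$, with sum at most $Bn$. So whp $T_0(\chi)=\sum_zw(z)\pm O(\delta n)$.
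\end{itemize}
Finally, for a free vertex $y$ and given images of its predecessors, the sum of $\tilde\kappa_y$ over all candidates has mean at most $1-2\delta$. The influences are at most $B\theta^2$, with sum at most $B$, so whp this sum is at most $1$. Fix an assignment with all these properties.

Consider round $j$, and group configurations by their vertex $y$ in that round, if there is one, and its image $v$. If the matching $\cM$ is chosen, then
\[
T_j(\chi)-T_{j-1}(\chi)=\omega(\cM)-\omega(\mathbf x),\qquad\text{with }\omega(\mathbf x)\le T_{j-1}(\chi).
\]
Here $\omega(i,y,v)$ is the sum over the group of $\chi(\pi)\mu_{j-1}(\pi)$ with the factor $\tilde\kappa_y$ left out. For the third kind of function, $\|\omega\|\le B\theta^2n$. For the first two kinds with $k>j$ we have $\|\omega\|\le B\theta^2$, because the vertex in round $k$ has only $O(\theta^2n)$ suitable images once the others are given.

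In each round apply Lemma~\ref{round} with $L:=\theta^{-1/2}$ to all these $\omega$. The relative error $L^{-\gamma}$ is at most $\delta^2$. By induction, functions of the first kind satisfy $T_j(\chi)\le1$ for $j<k$, and those of the second kind satisfy $T_j(\chi)\le B\theta\le1/L$. The sum of $\mathbf x$ at a guest vertex is at most $1$, its sum at a guest vertex together with a resource is at most $B\theta^2$, and each weight is at most $B/n\le L^{-2}$. So Lemma~\ref{round} applies in every round. At the end, functions of the third kind satisfy $T_K(\chi)\ge\sum_zw(z)-O(\delta n)$, which gives (iii).\qed

\section{Absorbers}\label{sec:abs}

\subsection{Boards}\label{sec:boards}
A \emph{board} is a bipartite subgraph of $G$ between a set $U$ of \emph{hubs} and a set of \emph{tokens}. Each token has a multiplicity, possibly zero, and the multiplicities sum to $|U|$. A \emph{state} is a subgraph of the board in which each hub has degree $1$ and each token has degree equal to its multiplicity. We first show how a few sockets can imitate a board.

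Let $k:=|U|$, and list the tokens with multiplicity as $w_1,\dots,w_k$. Let $q$ be the least prime larger than $kb$. Take a set $S$ of further vertices $s(l,z)$, indexed by $([b]\times\mathbb Z_q)\setminus\{(1,0)\}$. For $\iota\in\mathbb Z_q$ and $j\in[k]$, put
\[
S(\iota,j):=\{s(l,\iota+jl):l\in[b]\},\qquad\text{where }s(1,0)\text{ is read as }w_j.
\]
For fixed $j$ these sets partition $S\cup\{w_j\}$. For fixed $\iota$ they are disjoint, and at most one contains a token. Any two of them share at most one vertex.

Now take $q$ guests, indexed by $\iota$, and $k$ sockets of degree $b$ in each. Map the leaves of the $j$-th socket in guest $\iota$ onto $S(\iota,j)$. A state can be written as $\{u_jw_j:j\in[k]\}$, where $U=\{u_1,\dots,u_k\}$. Map the centre of the $j$-th socket in every guest to $u_j$. The edges between centres and leaves then cover exactly the state and the complete bipartite graph between $U$ and $S$. Changing the state changes neither the edges between leaves nor the set of vertices used by any guest.

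\subsection{A network of boards}
The next lemma shows that the vertex degrees are the only invariant that boards need to respect.

\begin{lemma}\label{network}
Let $Q\subseteq R\subseteq G$, where $R$ has no bad edges and has $O(\rho n)$ edges of each colour. Let $J\supseteq R$ be a graph on $V$ of maximum degree $O(\rho n)$. Then there are a graph $A\subseteq G-J$ and a family of boards in $A\cup R$, each with $O(1)$ vertices, such that
\begin{itemize}
\item[(i)] each vertex and each colour occurs in $O(\eps^2n)$ boards, and no hub forms a bad pair with a vertex of its board;
\item[(ii)] for every $R'\subseteq R$ with the same degrees as $Q$, the boards have states that partition $A\cup R'$.
\end{itemize}
\end{lemma}
\begin{proof}
We build the structure using new \emph{private} vertices, which are mapped into $V$ at the end.

\smallskip\noindent\emph{Step 1: triangles.}
Choose $Y=\{y_1,\dots,y_m\}\subseteq V$ with $m=\eps^2n$. Choose a map $v\mapsto\bar v$ from $V$ to $Y$ that fixes $Y$ and has fibres of size $O(\eps^{-2})$. Orient the edges of $R$ arbitrarily. Let $\cT$ consist of the triples $\{v,w,\bar w\}$ and $\{v,\bar v,\bar w\}$ for $vw\in R$, and the triples $\{y_i,y_j,y_{j+1}\}$ for $i<j<m$. Omit triples with a repeated vertex. As $\rho=\eps^4$, each vertex lies in $O(\eps^2n)$ triples.

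Regard the triples as triangles, and add edge sets modulo $2$. Up to a sum of triangles in $\cT$, each edge of $R$ equals a sum of edges of the tree formed by the pairs $v\bar v$ with $v\notin Y$ and the pairs $y_jy_{j+1}$. A tree has no non-empty subgraph with all degrees even. Hence every subgraph of $R$ with even degrees is a sum of triangles in $\cT$.

\smallskip\noindent\emph{Step 2: wires.}
The \emph{nodes} are the triples in $\cT$ and the edges of $R$. A \emph{$vw$-wire} joins two nodes containing $v$ and $w$. It is a path of length three from $v$ to $w$ through two private vertices of its own; we allow $v=w$. One of the two nodes \emph{holds} the two outer edges, and the other holds the middle edge. \emph{Flipping} the wire exchanges these roles. This moves one unit of degree at each of $v$ and $w$ from one node to the other (two units if $v=w$), and affects no other degree.

For each pair $v\ne w$, arrange the nodes containing both in a path, and join consecutive ones by a $vw$-wire, held either way. For each $v$, take a graph of bounded degree on the nodes containing $v$, in which each set $X$ of at most half these nodes sends at least $|X|$ edges to the rest. Such expanders exist on any number of vertices, see~\cite{Bol}. Replace each of its edges by four $vv$-wires, two held each way. Initially the node $e\in R$ also holds the edge $e$ if $e\in Q$. Let $d_\alpha$ be the degree function of the graph initially held by the node $\alpha$.

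Let $R'$ be as in (ii), and let the node $e\in R$ now hold $e$ if and only if $e\in R'$. We claim that wires can be flipped so that each node $\alpha$ again holds a graph with degrees $d_\alpha$.

The symmetric difference $R'\triangle Q$ has even degrees, so it is the sum of some $\cT'\subseteq\cT$. Call the nodes in $\cT'\cup(R'\triangle Q)$ \emph{odd}. Each pair $vw$ lies in an even number of odd nodes. So on its path we can flip a set of wires which meets a node an odd number of times exactly when that node is odd. After this, for every $v\in\alpha$, the degree of $v$ in the graph held by $\alpha$ differs from $d_\alpha(v)$ by an even number between $-4$ and $4$. For fixed $v$ these differences sum to $d_{R'}(v)-d_Q(v)=0$. By the max-flow min-cut theorem, half of each difference can be cancelled by an integer flow of at most $2$ along each edge of the expander for $v$. Flipping $vv$-wires according to these flows proves the claim.

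\smallskip\noindent\emph{Step 3: boards for a node.}
Let $\Gamma_\alpha$ be the graph of the $O(1)$ edges that $\alpha$ can hold, and let $k:=\frac12\sum_vd_\alpha(v)$. We construct boards that can cover any subgraph of $\Gamma_\alpha$ with degrees $d_\alpha$, together with a fixed set of new edges.

Take private vertices $s_l,s_l'$ for $l\in[k]$. For each $uv\in\Gamma_\alpha$ and $l\in[k]$, take four more private vertices to form an $8$-cycle
\[
O(uv,l):=u\,u_1\,u_2\,s_l\,s_l'\,v_2\,v_1\,v .
\]
Each such cycle is a board with two states. It is \emph{on} if it covers $uv,u_1u_2,s_ls_l',v_1v_2$, and \emph{off} otherwise. One further board consists of all edges of these cycles except the edges $uv$ and $s_ls_l'$. Its hubs are the vertices $u_1,v_1,s_l,s_l'$. Its tokens are the vertices $u_2,v_2$ with multiplicity $1$, and the vertices of $\Gamma_\alpha$ with multiplicities $d_\alpha$.

Let $\{e_1,\dots,e_k\}\subseteq\Gamma_\alpha$ have degrees $d_\alpha$. Turn the cycles $O(e_l,l)$ on and all other cycles off. This covers the edges $e_l$ and $s_ls_l'$. The new edges left over are $uu_1,u_2s_l,s_l'v_2,v_1v$ for cycles that are on, and $u_1u_2,v_1v_2$ for cycles that are off. They form a state of the further board. With Step~2 this gives (ii), where $A$ consists of all edges at private vertices.

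\smallskip\noindent\emph{Step 4: embedding.}
There are $O(\rho n^2)$ private vertices, each of bounded degree. Each vertex of $V$ lies in $O(\eps^2n)$ nodes. Say that two vertices are \emph{related} if both belong to some node or to its wires or boards. Map the private vertices into $V$ one at a time, starting with those on wires. The earlier neighbours of each vertex are then pairwise related. Choose each image uniformly, subject to two conditions. It is distinct from, and forms no bad pair with, the images of earlier related vertices. It is joined to the images of its earlier neighbours by unused edges of $G-J$.

As long as each vertex of $V$ has been chosen $O(\eps^2n)$ times, there are at least $n/2$ choices. By Lemma~\ref{mart} this remains so whp. A new edge at an earlier image $u$ has colour $c$ with probability $O(d_c(u)/n)$. So whp each colour is used $O(\eps^2n)\sum_ud_c(u)/n=O(\eps^2n)$ times. Each edge lies in $O(1)$ boards. If a hub and another vertex of its board are both non-private, they form an edge of $R$, which is not bad. This proves (i).
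\end{proof}

\section{Exact decompositions}\label{sec:main}

\subsection{Proof of Theorem~\ref{main}}
We start with an outline.
\begin{itemize}
\item We reserve a random graph $Q$ and a random palette of colours for each guest. We then embed some \emph{spare} sockets, whose centres can later be moved using these reserves.
\item We install the boards from Lemma~\ref{network}. In their initial states they cover $Q$. Together with the spare sockets they form a frame.
\item We apply Lemma~\ref{approx}. By moving spare centres we then correct the degrees, cover the remaining edges and embed the remaining vertices. This uses some edges of $Q$ a second time and releases some edges of spare sockets.
\item Changing the states of the boards removes both defects.
\end{itemize}

\noindent\textbf{Step 1: reserves and spare sockets.}
Include each edge of $G$ that is not bad in $Q$ with probability $\rho$. Include each colour in the palette $P_i$ with probability $\rho$, for each $i$. All choices are independent. Let $Q_i$ consist of the edges of $Q$ with colour in $P_i$. Whp $Q$ has maximum degree $O(\rho n)$ and $O(\rho n)$ edges of each colour, each colour lies in at least $\rho t/2$ palettes, and $\{(i,c):c\in P_i\}$ is $O(\rho)$-sparse. Whp the following also holds.
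\begin{itemize}
\item[(Q)] Let $i\in[t]$, and let $N,N'$ be disjoint sets of at most $\Delta$ vertices with no bad pair in $N\cup N'$. Then at least $\rho^{2|N|}n/2$ vertices are joined to $N$ by edges of $Q_i$, and to $N'$ by edges of $G-Q$ with colours outside $P_i$, with all these colours distinct.
\end{itemize}
Indeed, all but $O(\eps^2n)$ vertices are joined to $N\cup N'$ by edges that are not bad and have distinct colours. Each of them qualifies with probability $\rho^{2|N|}(1-\rho)^{2|N'|}$, and Lemma~\ref{mcd} gives an error of $O(\theta n\log n)$. Fix such $Q$ and $P_i$.

Treat the guests in turn. For each guest, run twice through the degrees that occur in it, and each time embed $\eta n$ spare sockets of that degree. Keep their centres at pairwise distance at least $6$. Choose the image of each socket uniformly, subject to the following conditions. Its vertices are unused by the guest. None of its pairs is bad or lies in an earlier socket. Its edges lie in $G-Q$ and have distinct colours, which are outside $P_i$ and unused by the guest.

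We stop if the vertex and colour resources used cease to be $O(\eta)$-sparse, for a suitably large implicit constant. Until then, if we build an image vertex by vertex using (Q), the other conditions exclude only $O(\eta n)$ choices for each vertex. So each allowed image of a socket of degree $r$ has probability $\Theta(n^{-r-1})$. Hence all vertex and colour resources have intensity $O(\eta)$, and by \eqref{intensity} whp we never stop. We claim that whp the following hold for all degrees $r,r'$ occurring in the guests.
\begin{itemize}
\item[(S1)] Let $i\in[t]$ and $v\in V$, and let $N$ be a set of at most $\Delta$ vertices with no bad pair. Then $H_i$ has at least $\zeta n$ spare sockets of degree $r$ for which the edges from the centre to $N$ and from the leaves to $v$ lie in $Q_i$ and have distinct colours.
\item[(S2)] For $v\ne w$, at least $\zeta n$ guests have spare sockets of degrees $r$ and $r'$ centred at $v$ and $w$ respectively.
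\item[(S3)] For each ordered edge $vw$ of $G$, at least $\zeta n$ guests $H_i$ with $\phi(vw)\in P_i$ have two spare sockets of degree $b$ as follows. The first is centred at $v$. The second has a leaf at $w$, and its other leaves are joined to $v$ in $Q_i$ by edges whose colours differ from each other and from $\phi(vw)$.
\end{itemize}
For (S1), choose the centre and then the leaves using (Q), avoiding bad pairs with $v$ and repeated colours. Each socket of degree $r$ qualifies with conditional probability $\Omega(\rho^{4\Delta})$, and Lemma~\ref{mart} applies.

For (S3), consider a guest with $\phi(vw)\in P_i$. Fix a socket of degree $b$ in each of the two runs. With probability $\Omega(1)$ the other sockets avoid $v$ and $w$. The first socket is centred at $v$ and avoids $w$ with probability $\Omega(1/n)$. The second qualifies with probability $\Omega(\rho^{2\Delta}/n)$: start from $w$, then choose the centre, then the other leaves. Here (Q) applies, because another leaf can be adjacent to the leaf at $w$ only if the guest has a triangle, in which case $vw$ is not bad. The events for different pairs of sockets are disjoint. So, counting a stopped process as a success, the guest qualifies with conditional probability $\Omega(\eta^2\rho^{2\Delta})$. Lemma~\ref{mart} gives (S3), and (S2) is proved in the same way.

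We also record how (F3) is checked. Suppose that a process creates $O(1)$ sockets in each step, and that
\begin{equation}\label{leaves}
\text{each $(i,w_1,\dots,w_r)$ has intensity $O(n^{1-r})$ as the guest and the leaves of a socket.}
\end{equation}
A socket with independent uniform leaves contributes $O(\theta^2)$, $O(\theta^2)$ and $O(\theta^2/n)$ on average to the three counts in (F3). Any socket contributes $O(\theta^2n)$. So by Lemma~\ref{mart}, whp each count is $O(\theta^2n\log^2n)\le\theta n/2$. The spare sockets satisfy \eqref{leaves}. Fix an outcome with all these properties.

\medskip\noindent\textbf{Step 2: installing the boards.}
Let $R$ consist of $Q$ and the edges between the centres and leaves of spare sockets. Let $J$ consist of $Q$ and all pairs inside spare sockets. Apply Lemma~\ref{network} to obtain $A$ and the boards. Mark the pairs in $J\cup A$. Initially let $\Phi_i$ consist of $P_i$ and the colours on the spare sockets of $H_i$.

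Install the boards one at a time, as in Section~\ref{sec:boards}. First choose $q$ distinct guests, uniformly among those that use no vertex of the board and have no colour of the board in $\Phi_i$. In each of them select $k$ centres of degree $b$, at distance at least $6$ from each other and from earlier centres. The \emph{potential edges} of guest $\iota$ are the board edges at its token (if it has one), the edges from its other leaves to $U$, and the pairs inside its sets $S(\iota,j)$. Choose the vertices of $S$ one at a time, uniformly subject to the following conditions.
\begin{itemize}
\item The vertex is unused by the $q$ guests. It is joined to all vertices of the board and all earlier vertices of $S$ by unmarked edges of $G$ that are not bad.
\item In each of the guests, the potential edges so far have distinct colours outside $\Phi_i$.
\end{itemize}
Then mark all edges from the first condition, and add the colours of the potential edges to the sets $\Phi_i$.

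The board edges at a token might repeat a colour, but only one of them is ever in use. We therefore do not require these edges to differ in colour from one another.

Suppose that the vertex resources used and the set $\{(i,c):c\in\Phi_i\}$ are $O(\eps^2)$-sparse so far. Then the marked graph has maximum degree $O(\eps^2n)$. In each guest, the potential edges at a new vertex of $S$ lead to a set with no bad pair. So there are at least $t/2$ choices for each guest, there is room for the centres, and there are at least $n/2$ choices for each vertex of $S$.

Thus each choice has probability $O(1/n)$. There are $O(\eps^2n^2)$ boards, so Lemma~\ref{network}(i) shows that each vertex resource has intensity $O(\eps^2)$, and that \eqref{leaves} holds. Splitting potential edges by their number of ends in $S$, the intensity of $(i,c)$ is at most
\[
O(\eps^2n)\cdot\frac1n+\sum_uO(\eps^2n)\cdot\frac{d_c(u)}{n^2}+O(\eps^2n^2)\cdot\frac{n}{n^3}=O(\eps^2).
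\]
By \eqref{intensity}, whp sparseness persists and all boards are installed.

Put the boards in states that partition $A\cup Q$. Together with the spare sockets and the sets $\Phi_i$, they form a frame. Indeed, (F1) holds as $O(\eps^2)\le\sigma$, and (F3) follows from \eqref{leaves}. For (F2), each pair lies in at most one spare socket and at most one other socket. Whatever the states of the boards, the sockets of $H_i$ have distinct colours, all in $\Phi_i\setminus P_i$.

\medskip\noindent\textbf{Step 3: completing the embeddings.}
Let $E_{i,c}$ be the set of edges $vw$ such that $\phi(vw')=c$ for some $w'$ which is, together with $w$, a leaf of a spare socket of $H_i$. Then $|E_{i,c}|=O(n)$. Apply Lemma~\ref{approx}, where $\cE$ consists of the sets $E_{i,c}$, the colour classes, and the sets of edges at each vertex.

In each guest, match the unembedded vertices arbitrarily to the unused vertices of $V$, and call the latter their \emph{destinations}. Let $D(v)$ be the sum, over all guests, of the degree of the guest vertex whose image or destination is $v$. By Lemma~\ref{approx}(iii), $|D(v)-d_G(v)|=O(\lambda n)$. By divisibility, these differences are multiples of $g$ and sum to zero. If $g=0$ they vanish. Otherwise $g$ is a sum of $O(1)$ differences of degrees. Hence there is a list of tuples $(v,w,r,r')$, with each vertex in $O(\lambda n)$ of them, such that adding $r'-r$ to $D(v)$ and $r-r'$ to $D(w)$ for each tuple turns $D$ into $d_G$.

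We perform three kinds of task, in the following order.
\begin{itemize}
\item For each tuple $(v,w,r,r')$ in the list, choose a guest as in (S2). Unembed the two centres, and give each the old image of the other as its destination.
\item For each uncovered edge $vw$ of $G_0$, choose a guest as in (S3). Unembed the centre at $v$, and move the centre of the second socket to $v$. The vertex just vacated becomes the destination of the unembedded centre. Now $vw$ is covered.
\item For each unembedded vertex $y$ of a guest $H_i$, let $v$ be its destination and $N$ the image of its embedded neighbours. Choose a spare socket of degree $d_{H_i}(y)$ as in (S1). Map $y$ to the image of its centre, and move that centre to $v$.
\end{itemize}
The first kind of task achieves $D=d_G$, and the others preserve $D$. Call the edges created by these tasks \emph{new}. Each task has at least $\zeta n$ options. An option is \emph{blocked} if it involves a socket chosen before, repeats a new edge, or repeats the colour of a new edge of its guest. For the third kind, it is also blocked if it maps $y$ and a vertex within distance $2$ of $y$ to a bad pair. With Lemma~\ref{approx}(ii), this ensures that $N$ never contains a bad pair.

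Choose uniformly among the unblocked options, and stop if fewer than $\zeta n/2$ remain. So each option has probability $O(1/(\zeta n))$. Let $\cX$ consist of the resources left unsettled by Lemma~\ref{approx} and the vertex resources of all chosen sockets. It contains both ends of every new edge. Let $\cY$ consist of the colour resources of the new edges. We bound both using \eqref{intensity}.

A given socket can be chosen in $O(\lambda n)$ tasks of the first two kinds, since it must contain $v$ or $w$. So in these tasks vertex resources have intensity $O(\lambda/\zeta)$. So do colour resources, because a task takes $(i,c)$ only if $\phi(vw)=c$ or $vw\in E_{i,c}$. Hence whp each guest has $O(\lambda n/\zeta)$ tasks of the third kind. In these, the vertices of chosen sockets have intensity $O(\lambda/\zeta^2)$, so whp $\cX$ is $O(\lambda/\zeta^2)$-sparse. Each new edge in such a task joins the chosen socket to $N\cup\{v\}$, and each member of $\cX$ plays the latter role $O(1)$ times. So the intensity of $(i,c)$ in these tasks is
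\[
O\Big(\frac1{\zeta n}\sum_{u:(i,u)\in\cX}d_c(u)\Big)=O(\lambda/\zeta^3)=O(\zeta^2).
\]
Thus whp both $\cX$ and $\cY$ are always $O(\zeta^2)$-sparse. In particular, each vertex lies in $O(\zeta^2n)$ new edges.

The options for a task of the third kind are disjoint sockets, so only $O(\zeta^2n)$ of them are blocked. For the first two kinds, $O(\zeta^2n)$ guests have a chosen socket containing $v$ or $w$. A new edge $vw'$ blocks at most one option, as $w$ and $w'$ share at most one spare socket. Finally, for a task of the second kind, the indicator function of the colour resources required by its options is light. By \eqref{intensity}, whp only $O(\zeta^2n)$ of them are in $\cY$. So whp the process never stops, and we fix such an outcome.

\medskip\noindent\textbf{Step 4: absorption.}
All guests are now fully embedded. Leave aside the states of the boards, which cover $A\cup Q$. The other guest edges cover each edge of $G-A-R$ exactly once, cover each edge of some $R''\subseteq R$ exactly once, and cover nothing else. Since $D=d_G$, we have $d_{R''}+d_Q=d_R$. So $R':=R-R''$ has the same degrees as $Q$. By Lemma~\ref{network}(ii) we may change the states so that they partition $A\cup R'$. The guests now decompose $G$.

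The surviving edges of $H_i$ from Steps~1 and~2 have distinct colours in $\Phi_i\setminus P_i$. Those from Lemma~\ref{approx} have distinct colours outside $\Phi_i$. The new edges from Step~3 have distinct colours in $P_i$. Hence every guest is rainbow.\qed

\subsection{Proofs of the corollaries}
Let $C$ be as in Theorem~\ref{main}. In a proper colouring all monochromatic codegrees are zero. So Corollary~\ref{cor1} follows by taking $\eps=n^{-1/(2C)}\log n$ and $c=1/(3C)$. For fixed $\eps\le1/C$ and large $n$ we have $n/\log^{2C+1}n\le\theta^2n$, which gives Corollary~\ref{cor2}.

For Corollary~\ref{cor3} we may assume that $\eps\le1/C$, and we apply Theorem~\ref{main} with $\eps/2$. Add copies of $H_1$ until $t=\lfloor(1-\eps^2/8)\binom n2/h\rfloor$. The colouring is then $(1-\eps/2)t$-bounded. Since $2h\equiv na\pmod g$, there are integers $d(v)\equiv ta\pmod g$ with sum $2th$ which differ pairwise by at most $g$. It suffices to find a subgraph of $K_n$ with degrees $d(v)$ and no bad edges.

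Delete the bad edges. The degree of $v$ now exceeds $d(v)$ by some $f(v)=(\eps^2/8+o(1))n$, and $\sum_vf(v)$ is even. Pair up the vertices with $f(v)$ odd, and greedily delete edge-disjoint paths of length two, with distinct middle vertices, joining the pairs. Now $f$ is even. By distributing the vertices cyclically, write $f/2$ as a sum of indicator functions of $\max f/2$ sets, each of size at least $n/2$. By Dirac's theorem we can delete a Hamilton cycle from each set in turn, which leaves the required subgraph.\qed

\section{Concluding remarks}\label{sec:con}

\subsection{The conditions on the colouring}
The power of the logarithm in our local bound is larger than in~\cite{KKKO}. It would be interesting to know whether locally $o(n)$-bounded colourings suffice. For guests with triangles, the example in the introduction shows only that every edge must lie in some rainbow triangle. Perhaps the codegree condition can be replaced by the requirement that every edge lies in $\Omega(n)$ rainbow triangles. We also do not know the correct order of the term $n^{1-c}$ in Corollary~\ref{cor1}.

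\subsection{Other hosts and guests}
The approximate results of~\cite{KKKO} hold in quasirandom graphs of any fixed density, whereas Theorem~\ref{main} needs a nearly complete host. The main use of this assumption is in Lemma~\ref{frac}, where the neighbours of a vertex must be almost uniformly distributed. Our theorem also excludes guests in which some degree is rare, such as Hamilton paths. Rainbow decompositions in these two settings are natural next questions.

\begin{thebibliography}{99}
\bibitem{AST} N.~Alon, J.~Spencer and P.~Tetali, Covering with Latin transversals, \emph{Discrete Appl. Math.} 57 (1995), 1--10.
\bibitem{Bol} B.~Bollob\'as, The isoperimetric number of random regular graphs, \emph{European J. Combin.} 9 (1988), 241--244.
\bibitem{BKP} J.~B\"ottcher, Y.~Kohayakawa and A.~Procacci, Properly coloured copies and rainbow copies of large graphs with small maximum degree, \emph{Random Structures Algorithms} 40 (2012), 425--436.
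\bibitem{BM} C.~Bowtell and R.~Montgomery, Almost every Latin square has a decomposition into transversals, arXiv:2501.05438.
\bibitem{BMMP} C.~Bowtell, R.~Montgomery, A.~M\"uyesser and A.~Pokrovskiy, A proof of Andersen's rainbow path conjecture for large $n$, arXiv:2608.06369.
\bibitem{CCHMP} D.~Chakraborti, M.~Christoph, Z.~Hunter, R.~Montgomery and T.~Petrov, Almost-full transversals in equi-$n$-squares, arXiv:2412.07733.
\bibitem{DP} M.~Delcourt and L.~Postle, Refined absorption: a new proof of the existence conjecture, arXiv:2402.17855.
\bibitem{DL} P.~Dukes and A.~C.~H.~Ling, Asymptotic existence of resolvable graph designs, \emph{Canad. Math. Bull.} 50 (2007), 504--518.
\bibitem{EGJ1} S.~Ehard, S.~Glock and F.~Joos, Pseudorandom hypergraph matchings, \emph{Combin. Probab. Comput.} 29 (2020), 868--885.
\bibitem{EGJ2} S.~Ehard, S.~Glock and F.~Joos, A rainbow blow-up lemma for almost optimally bounded edge-colourings, \emph{Forum Math. Sigma} 8 (2020), e37.
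\bibitem{EJ} S.~Ehard and F.~Joos, A short proof of the blow-up lemma for approximate decompositions, \emph{Combinatorica} 42 (2022), 771--819.
\bibitem{GJKKO} S.~Glock, F.~Joos, J.~Kim, D.~K\"uhn and D.~Osthus, Resolution of the Oberwolfach problem, \emph{J. Eur. Math. Soc.} 23 (2021), 2511--2547.
\bibitem{GKLO} S.~Glock, D.~K\"uhn, A.~Lo and D.~Osthus, The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$, \emph{Mem. Amer. Math. Soc.} 284 (2023).
\bibitem{GKMO} S.~Glock, D.~K\"uhn, R.~Montgomery and D.~Osthus, Decompositions into isomorphic rainbow spanning trees, \emph{J. Combin. Theory Ser. B} 146 (2021), 439--484.
\bibitem{KS} P.~Keevash and K.~Staden, The generalised Oberwolfach problem, \emph{J. Combin. Theory Ser. B} 152 (2022), 281--318.
\bibitem{KKKO} J.~Kim, D.~K\"uhn, A.~Kupavskii and D.~Osthus, Rainbow structures in locally bounded colorings of graphs, \emph{Random Structures Algorithms} 56 (2020), 1171--1204.
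\bibitem{McD} C.~McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics 1989}, Cambridge University Press, 148--188.
\bibitem{Mon} R.~Montgomery, Spanning trees in random graphs, \emph{Adv. Math.} 356 (2019), 106793.
\bibitem{MPS} R.~Montgomery, A.~Pokrovskiy and B.~Sudakov, Decompositions into spanning rainbow structures, \emph{Proc. Lond. Math. Soc.} 119 (2019), 899--959.
\bibitem{PS} A.~Pokrovskiy and B.~Sudakov, A counterexample to Stein's equi-$n$-square conjecture, \emph{Proc. Amer. Math. Soc.} 147 (2019), 2281--2287.
\bibitem{SS} N.~Sauer and J.~Spencer, Edge disjoint placement of graphs, \emph{J. Combin. Theory Ser. B} 25 (1978), 295--302.
\end{thebibliography}

\end{document}
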